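\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\DP}{\mathbb P}
\newcommand{\DZ}{\mathbb Z}
\newcommand{\DC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\na}{\mathbf a}
\newcommand{\nb}{\mathbf b}
\newcommand{\nc}{\mathbf c}
\newcommand{\nd}{\mathbf d}
\newcommand{\AI}{\mathrm{A_I}}
\newcommand{\AIV}{\mathrm{A_{IV}}}
\newcommand{\BB}{\mathrm B}
\newcommand{\BI}{\mathrm{B_I}}
\newcommand{\CI}{\mathrm{C_I}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Main Theorem (A)}
\newtheorem*{mainB}{Main Theorem (B)}
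\newtheorem*{mainC}{Main Theorem (C)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On K-stability of prime Fano threefolds of genus $12$ with any number of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which equisingular families of prime Fano threefolds of genus $12$ have a K-stable, K-polystable or K-semistable general member. The answer depends only on how many nodes lie on planes and quadric surfaces. Exactly $75$ families of singular threefolds have K-semistable members, and the general member is K-polystable in $60$ of them.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Nodal Fano threefolds of genus $12$}

A \emph{prime Fano threefold of genus $12$} is here a complex Fano threefold $X$ of Picard rank $1$ and degree $22$ with terminal Gorenstein singularities. Its anticanonical model in $\DP^{13}$ is an intersection of quadrics \cite[\S4]{Pro19}, and all its singular points are nodes (Lemma~\ref{nodal}). A \emph{family} is an irreducible component of the locus of $k$-nodal threefolds in the moduli stack, for some $k$. We write $\overline M$ for the $6$-dimensional component of the K-moduli space whose general point is a smooth prime Fano threefold of genus $12$.

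There are four families with $k=1$, by the following theorem of Prokhorov.

\begin{theorem}[{\cite[Theorem 1.2]{Pro16}, \cite{KP23}}]\label{fams}
Let $X$ be a one-nodal prime Fano threefold of genus $12$, and let $H=-K_X$. Then $\Cl(X)=\DZ H\oplus\DZ M$, where $M$ generates the local class group of the node and is as in one of the following cases, all of which occur.
\[
\begin{array}{c|c|c|l}
\text{type}&H^2M&HM^2&\text{map given by }|M|\\ \hline
\mathrm{I}&11&4&\text{birational onto }\DP^3\\
\mathrm{II}&9&2&\text{conic bundle over }\DP^2\\
\mathrm{III}&6&0&\text{del Pezzo fibration of degree }6\\
\mathrm{IV}&5&0&\text{del Pezzo fibration of degree }5
\end{array}
\]
\end{theorem}

Denisova and Kaloghiros \cite{DK25} proved that the general member of each of these families is K-polystable; for type IV this goes back to \cite{Fano21}. Kaloghiros, Liu, Petracci and Zhao \cite{KLPZ26} then showed that the four resulting divisors make up the whole boundary of $\overline M$.

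The goal of this paper is to remove the hypothesis that there is only one node. If $D\subset X$ is a plane or an irreducible quadric surface, let $\nu(D)$ be the number of nodes of $X$ on the smooth locus of $D$.

\begin{theorem}\label{main}
Let $X$ be a general member of any family of prime Fano threefolds of genus $12$, and let $D$ run over the planes and irreducible quadric surfaces in $X$.
\begin{enumerate}
\item $X$ is K-semistable if and only if $\nu(D)\le\deg D+1$ for all $D$. Otherwise every member of the family is K-unstable.
\item $X$ is K-stable if and only if $\nu(D)\le2$ for all $D$.
\item If $X$ is K-semistable but not K-stable, it contains one or two quadrics with $\nu=3$. It is K-polystable exactly when it contains two.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{count}
The numbers of families of $k$-nodal threefolds with K-semistable general member are as follows, and there are none with $k\ge8$.
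\[
\begin{array}{l|ccccccc|c}
\text{general member}\hfill k=&1&2&3&4&5&6&7&\text{total}\\ \hline
\text{K-stable}&4&8&15&16&11&3&0&57\\
\text{K-polystable, not K-stable}&0&0&0&0&0&1&2&3\\
\text{K-semistable, not K-polystable}&0&0&1&4&6&4&0&15
\end{array}
\]
The K-stable $k$-nodal threefolds form a locus of pure codimension $k$ in $\overline M$, whose components are counted by the first row. Up to isomorphism, exactly three $6$-nodal threefolds are K-stable and exactly two $7$-nodal threefolds are K-semistable.
\end{theorem}

All $75$ families arise by smoothing some of the nodes in five maximal families, which are defined in Section~\ref{sec:unstable}. Most of the work goes into the following statement.

\begin{theorem}\label{five}
The $7$-nodal Families $\AI$ and $\AIV$ have K-polystable members. The $6$-nodal Families $\BB$, $\BI$ and $\CI$ have K-stable members.
\end{theorem}

\begin{remark}
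The case $k=1$ gives a new proof of the theorem of \cite{DK25}. We follow the strategy used there and in \cite{Fano21}, which is to apply the Abban--Zhuang method to a symmetric member. The idea of controlling $X$ through its anticanonical K3 surfaces is due to Mukai and Beauville \cite{Bea04}, and Lemma~\ref{forget} is a variant, without stability hypothesis, of the open immersion theorem of \cite{KLPZ26}.
\end{remark}

\begin{remark}
The word ``general'' cannot be dropped from Theorem~\ref{main}, see Remark~\ref{special}. We do not classify the special members of the $75$ families. Nor do we count the K-unstable families. These exist, since some toric examples have class group of rank $10$ \cite{Pro16}, hence nine nodes.
\end{remark}

\section{Preliminary results on explicit K-stability}\label{sec:prelim}

For a prime divisor $\Xi$ over $X$, put $\beta(\Xi)=A_X(\Xi)-S_X(\Xi)$, where $A_X$ is the log discrepancy and $S_X(\Xi)=\frac1{22}\int_0^\infty\vol(-K_X-u\Xi)\,du$. If some $\beta(\Xi)$ is negative, $X$ is K-unstable. Both K-stability and K-semistability are open in families. See \cite{Xu25} for these facts.

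\begin{theorem}[{\cite[Corollary 4.14]{Zhu21}}]\label{zhuang}
If $G\subset\Aut(X)$ is reductive and $\beta(\Xi)>0$ for all $G$-invariant $\Xi$, then $X$ is K-polystable.
\end{theorem}

Let $Y\to X$ be a projective small resolution, $H=-K_Y$, and $T\subset Y$ a smooth surface. Let $P(u)$ be nef and $N(u)$ effective divisors on $T$, or on a blowup of $T$, depending piecewise linearly on $u\in[0,2]$. We say that $(P,N)$ \emph{bounds} $T$ if the following holds. Whenever a member of $|m(H-uT)|$ with $m>0$, $u\ge0$ does not contain $T$, we have $u\le2$, and its restriction is the sum of $mN(u)$ and a member of $|mP(u)|$. For a divisorial valuation $v$ of $T$, put
\begin{gather*}
I(P;v)=\int_0^\infty\vol(P-tv)\,dt,\qquad \sigma=\frac3{22}\int_0^2uP(u)^2\,du,\\
s(v)=\frac3{22}\int_0^2\Big(I(P(u);v)+P(u)^2\,v(N(u))\Big)du .
\end{gather*}
A number $\kappa$ is \emph{admissible at} $p\in T$ if $s(v)\le\kappa A_T(v)$ for all $v$ whose centre contains $p$.

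\begin{theorem}[{\cite[\S3]{AZ22}}]\label{AZ}
If $\kappa$ is admissible at $p$ and the centre of $\Xi$ on $Y$ contains $p$, then
\[
\beta(\Xi)\ge(1-\sigma)\ord_\Xi T+(1-\kappa)\big(A_X(\Xi)-\ord_\Xi T\big).
\]
\end{theorem}

This form of the estimate comes from the proof in \cite{AZ22}. We have $S_X(T)\le\sigma$, and $S(W^T_{\bullet,\bullet};v)\le s(v)$ for the refinement $W^T_{\bullet,\bullet}$ of the anticanonical ring by $T$. An $m$-basis type divisor compatible with $T$ and $\Xi$ is $S_m(T)T+\Gamma_m$, where $\Gamma_m|_T$ is of basis type for $W^T_{\bullet,\bullet}$. By inversion of adjunction, $(Y,T+(\kappa+\varepsilon)^{-1}\Gamma_m)$ is log canonical at $p$ for $m\gg0$. Now apply $\ord_\Xi$ and pass to the limit.

Since $A_X(\Xi)>\ord_\Xi T$ for $\Xi\ne T$, we get $\beta(\Xi)>0$ whenever $\sigma<1$ and $\kappa<1$.

The same argument works on a surface. Let $P$ be nef and big, let $n$ be a smooth curve through $p$, and let $P-tn=P_t+N_t$ be the Zariski decomposition. If the centre of $v$ contains $p$, then
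\begin{equation}\label{AZ2}
I(P;v)\le I(P;n)\,v(n)+I(P;n,p)\big(A(v)-v(n)\big),
\end{equation}
where $I(P;n,p)=\int\big((P_t\cdot n)^2+2(P_t\cdot n)\ord_p(N_t|_n)\big)dt$. We write $x_+=\max(x,0)$.

\begin{lemma}\label{dP5}
Let $P$ be nef and big on a smooth quintic del Pezzo surface, let $n$ be a line, and let $n_1,n_2,n_3$ be the lines meeting it. Put $a=P\cdot n$ and $b_i=P\cdot n_i$. Let $\tau$ be the smaller of the degrees of $P$ on the two conic classes $C$ with $C\cdot n=1$.
\begin{enumerate}
\item $I(P;n)=P^2\tau-a\tau^2-\frac13\tau^3+\frac13\sum(\tau-b_i)_+^3$.
\item If $p\in n\setminus(n_1\cup n_2)$, then $I(P;n,p)\le I(P;n_3)$.
\end{enumerate}
In particular, if $T$ is such a surface and $N(u)$ is supported on lines, then $\max_n s(n)$ is admissible at every point of a line.
\end{lemma}

\begin{proof}
Intersecting with the ten lines shows that $N_t=\sum(t-b_i)_+n_i$ for $t\le\tau$, and that $\tau$ is the pseudoeffective threshold. This gives (1).

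For (2) we may assume $p=n\cap n_3$, as $N_t$ misses $p$ otherwise. Then $I(P;n,p)=2\int_Oy\,dt\,dy$, where
\[
O=\{(t,y):\ 0\le t\le\tau,\ \ 0\le y-(t-b_3)_+\le P_t\cdot n\}
\]
is the Okounkov polygon of $P$ for the flag $p\in n$.

Any nef class is a nonnegative combination of lines that omits $n$ and any two prescribed $n_i$. Indeed, take a plane model in which the omitted lines are $l_{12},e_1,e_2$. Write the class as $dh-\sum m_ie_i$, and put $k=d-m_1-m_2$ and $x=(m_3-k)_+\le m_1+m_2$. Choose $x_{ij}\ge0$, for $i\in\{1,2\}$ and $j\in\{3,4\}$, with $x_{i3}+x_{i4}=m_i$ and $x_{13}+x_{23}=x$. The class equals
\[
kl_{34}+\sum x_{ij}l_{ij}+(x+k-m_3)e_3+(d-x-m_4)e_4 ,
\]
and the last coefficient is nonnegative because $d\ge m_4$ and $2d\ge\sum m_i$.

Apply this to $P_t$. It shows that both ends of each vertical segment of $O$, hence all points of $O$, occur as the coefficients of $(n,n_3)$ in an effective combination of lines equivalent to $P$. So a translate of $O\cap\{y\ge r\}$ lies in the Okounkov polygon of $P-rn_3$, and its area is at most $\frac12\vol(P-rn_3)$. Integrating over $r$ gives (2). The last assertion follows from \eqref{AZ2}, since the union of the lines has normal crossings.
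\end{proof}

\begin{lemma}\label{sextic}
Let $T$ be a smooth fibre of a morphism $Y\to\DP^1$, and a weak del Pezzo surface of degree $6$ with at most one $(-2)$-curve. Assume the following.
\begin{itemize}
\item Some $H$-trivial section meets $T$ at a point $b$ lying on no negative curve.
\item There is $R\in|H-2T|$, not containing $T$, such that $(T,R|_T)$ is log canonical and every member of $|m(H-uT)|$ contains $m(u-1)_+R$.
\end{itemize}
Suppose that the centre of $\Xi$ contains $p\in T$. If $p$ lies on no negative curve, or if $T$ has no $(-2)$-curve, then $\beta(\Xi)>0$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $p$ lies on no negative curve.} The surface $T$ is bounded by $P(u)=-\min(1,2-u)K_T$ and $N(u)=(u-1)_+R|_T$, which gives $\sigma=\frac34$.

Let $e$ be the exceptional curve of the blowup of $p$. Then $-K_T-3e$ is the sum $\Theta$ of the three effective $(-1)$-classes meeting $e$, and $-K_T-2e$ is nef, big and orthogonal to them. So the negative part of $-K_T-te$ is $(t-2)_+\Theta$ for $t\le3$. Two of the three classes have a common point on $e$ only if they differ by the $(-2)$-curve, so $\Theta|_e$ has multiplicities at most $2$. Hence $I(-K_T;e)=10$, and $I(-K_T;e,p')\le4+\frac43$ for all $p'\in e$. By \eqref{AZ2} on the blowup, $I(-K_T;v)\le\frac{16}3A_T(v)$. Therefore $\frac3{22}\big(\frac54\cdot\frac{16}3+\frac12\big)=\frac{43}{44}$ is admissible at $p$.

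\textbf{Case 2: $T$ is a del Pezzo surface and $p$ lies on a line.} The $H$-trivial section has normal bundle $\cO(-1)^{\oplus2}$, so a divisor of degree $-j$ on it has multiplicity at least $j$ along it. If $e_b$ is the exceptional curve over $b$, then $T$ is bounded by
\begin{equation}\label{fibre}
\begin{array}{lll}
P(u)=-K_T-ue_b,&N(u)=ue_b&(u\le1),\\
P(u)=(2-u)(-K_T-e_b),\quad&N(u)=(2-u)e_b+(u-1)R|_T\quad&(u\ge1),
\end{array}
\end{equation}
and $\sigma=\frac{29}{44}$. For $u\le1$ and each of the six lines $n\subset T$, Lemma~\ref{dP5} applies with $(a;b_i;\tau)=(1;1,1,2-u;2)$ and gives $I(P(u);n)=6-2u^2+\frac13u^3$. By Lemma~\ref{dP5}(2) and \eqref{AZ2}, $\frac3{22}\big(\frac{65}{12}+\frac{13}{12}+\frac5{12}\big)=\frac{83}{88}$ is admissible at $p$. Here the last summand accounts for $R|_T$.
\end{proof}

\begin{lemma}\label{quadric}
Let $Q\subset Y$ be isomorphic to the blowup of $\DP^2$ in three general points, with exceptional curves $e,e_1,e_2$. Let $W\in|3h-2e-e_1-e_2|$ be such that $e+W$ is reduced with normal crossings. Assume that $Q$ is bounded by
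\[
N(u)=(u-1)_+W,\qquad P(u)=(2+u)h-ue-e_1-e_2-N(u).
\]
If the centre of $\Xi$ contains a point $p\in e\cup(Q\setminus W)$, then $\beta(\Xi)>0$.
\end{lemma}

\begin{proof}
We have $P(u)^2=2+4u$ for $u\le1$. For $u=2-t\ge1$ we have $P(u)=(1+2t)h-t(e+e_1+e_2)$ and $P(u)^2=1+4t+t^2$. So $\sigma=\frac{83}{88}$, and $N$ contributes $\frac{15}{88}v(W)$ to $s(v)$.

For a line $n$ on the toric surface $Q$, the ratio $I(P(u);n)/P(u)^2$ is the lattice distance from the barycentre of the polygon of $P(u)$ to the corresponding side. In the two ranges of $u$ it equals $1$ and $\frac{2+t}3$ for $n=e$, and no line gives more. For a line meeting $e$ it equals $\frac{1+u}2$ and $\frac{1+2t}3$. Thus $\frac3{22}\int I(P(u);n)du$ is $\frac{75}{88}$ for $e$ and $\frac{68}{88}$ for its neighbours.

On a toric surface the supremum of $I(P;v)/A(v)$ is attained on a boundary curve \cite[\S7]{BJ20}, so $\frac{75}{88}$ is admissible off $W$. For $p\in e$, use \eqref{AZ2}, Lemma~\ref{dP5}(2) on the blowup of a general point, and $v(W)\le A(v)-v(e)$. They show that $\max\big(\frac{75}{88},\frac{68+15}{88}\big)<1$ is admissible.
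\end{proof}

\section{Configurations of nodes}\label{sec:config}

Let $X$ be a prime Fano threefold of genus $12$, so that $H=-K_X$ generates $\Pic(X)$. It is smoothable, and its smoothings are prime \cite{Nam97,JR11}.

\begin{lemma}\label{nodal}
All singular points of $X$ are nodes.
\end{lemma}

\begin{proof}
They are isolated hypersurface singularities, and their Milnor fibres embed in a smoothing. The Dynkin diagram of such a singularity is connected. So if it is not a node, two vanishing cycles have nonzero intersection. This is impossible, as the smoothing has $b_3=0$.
\end{proof}

Let $x_1,\dots,x_k$ be the nodes. The deformation space of $X$ is smooth, of dimension $6+\dim\Aut(X)$, and maps smoothly onto the product of the deformation spaces of the nodes \cite{Nam97}. So any set of nodes can be smoothed while the others are kept, and the $k$-nodal locus is smooth of codimension $k$.

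The \emph{support} of a class in $\Cl(X)$ is the set of nodes at which it is not Cartier. A class extends to every small deformation in which its support persists. Indeed, it is Cartier on a small resolution of these nodes, which deforms along with $X$ and has $H^2(\cO)=0$.

\begin{lemma}\label{basis}
$\Cl(X)$ has a basis $H,M_1,\dots,M_k$, where $M_i$ has support $\{x_i\}$, generates the local class group there, and has the numerical invariants of one of the types \textup{I--IV}.
\end{lemma}

\begin{proof}
Take a one-parameter deformation that keeps only $x_i$, and a simultaneous small resolution of this node. After a base change, the class $M$ of Theorem~\ref{fams} is defined on the generic fibre. The total space is a fourfold with isolated hypersurface singularities, hence locally factorial. So $M$ extends to a line bundle, whose restriction to the central fibre gives $M_i$. The map from $\Cl(X)$ to the sum $\DZ^k$ of the local class groups is therefore onto, and its kernel is $\DZ H$.
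\end{proof}

In particular every small resolution of $X$ is projective. For a smooth $S\in|H|$, restriction embeds $\Cl(X)$ primitively in $\Pic(S)$, since it is an isomorphism for very general $S$ \cite{RS09}. Using the intersection form of $S$, put
\[
\langle D,D'\rangle=(H\cdot D)(H\cdot D')-22\,D\cdot D',\qquad q(D)=\langle D,D\rangle .
\]
This is a positive definite form on $\Cl(X)/\DZ H$.

\begin{lemma}\label{forget}
The map $(X,S)\mapsto(S,H|_S)$, from pairs with $S$ smooth to polarized K3 surfaces, is smooth. Moreover $(S,H|_S)$ determines $X$.
\end{lemma}

\begin{proof}
Deformations of the pair are unobstructed because $H^1(X,H)=0$. There is an exact sequence
\[
\Ext^1(\Omega_X(\log S),\cO_X)\to H^1(S,T_S)\to\Ext^2(\Omega_X,\omega_X)=H^1(X,\Omega_X)^\vee .
\]
The sheaf $\Omega_X$ is reflexive, so it is the direct image of $\Omega_Y$ for a small resolution $Y$. Hence $H^1(X,\Omega_X)$ embeds in the subspace of $H^1(Y,\Omega_Y)=\Pic(Y)\otimes\DC$ orthogonal to the exceptional curves, which is $\DC H$. The first map thus has rank at least $19$, and smoothness follows.

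Suppose that $X$ and $X'$ contain the same polarized $S$. Choose a deformation $\mathcal S$ of $S$ over a curve whose very general fibre has Picard rank $1$, and lift it to deformations $\mathcal X$ and $\mathcal X'$. A K3 surface of genus $12$ and Picard rank $1$ has a unique anticanonical embedding in a smooth prime Fano threefold \cite[Theorem 1.3]{BKM25}. So after a base change the two families of pairs are generically isomorphic.

The pairs $(\mathcal X,\mathcal S+X)$ and $(\mathcal X',\mathcal S+X')$ are dlt, have relatively trivial log canonical class, and contain the central fibre in the boundary. They are therefore crepant birational, and $X'$ is a log canonical place of the first pair. The places over the central point, other than $X$, are monomial in $\mathcal S$ and $X$, hence birational to $S\times\DP^1$. Since $X'$ is rationally connected, it is the divisor $X$. So $\mathcal X\dashrightarrow\mathcal X'$ is an isomorphism in codimension one, and then an isomorphism because $-K$ is relatively ample.
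\end{proof}

\begin{corollary}\label{irred}
A family with $k\le8$ is determined by the polarized lattice $\Lambda=(\Cl(X),H)$. Its anticanonical surfaces are dense in the locus $F_\Lambda$ of polarized K3 surfaces whose Picard lattice contains $\Lambda$ primitively, and $F_\Lambda$ is irreducible.
\end{corollary}

\begin{proof}
As $\Lambda$ has rank at most $9$, its primitive embedding in the K3 lattice is unique and the complement contains a hyperbolic plane \cite[1.14.4, 1.13.5]{Nik79}. So $F_\Lambda$ is irreducible \cite[\S5]{Dol96}, of codimension $k$. By smoothness, any family with lattice $\Lambda$ dominates $F_\Lambda$. Two such families then have a common member by Lemma~\ref{forget}, so they coincide.
\end{proof}

\begin{lemma}\label{short}
If $D\in\Cl(X)/\DZ H$ is not $0$ or $\pm M_i$, then $q(D)\ge45$.
\end{lemma}

\begin{proof}
Suppose $0<q(D)\le44$. Replacing $D$ by $\pm D+jH$, we may assume $0\le H\cdot D\le11$. The case $(H\cdot D,D^2)=(0,-2)$ contradicts ampleness of $H$. The remaining cases are
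\[
(1,0),\dots,(6,0),\ (7,2),\ (8,2),\ (10,4),\qquad\text{and}\qquad(9,2),\ (11,4).
\]
By Lemma~\ref{forget}, we can deform $(X,S)$ to $(X',S')$, where $S'$ is very general among the polarized deformations on which $D$ stays algebraic. We claim that $X'$ is singular.

In the last two cases $H$ and $D$ span a lattice of squarefree discriminant, equal to the class group of type II or I. So $S'$ lies on a one-nodal threefold by Corollary~\ref{irred}, and this threefold is $X'$ by Lemma~\ref{forget}.

In the other cases Riemann--Roch on $S'$ gives $h^0(D)\ge2$, $h^0(H-D)\ge2$ and $h^0(D)+h^0(H-D)\ge9$. By the Green--Lazarsfeld nonvanishing theorem \cite[Appendix]{Gre84}, the Koszul group $K_{6,1}(S',H)$ is nonzero. This group is the same for all smooth hyperplane sections of $X'$ \cite{Gre84}. If $X'$ were smooth, one of them would have Picard group $\DZ H$, and the group would vanish by Voisin's theorem \cite{Voi02}.

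So some node $x_i$ persists on $X'$, and $M_i$ lies in the rank $2$ lattice $\Pic(S')$. Then $D$ is an integer multiple of $M_i$ modulo $H$, and $q(M_i)\ge25$ forces $D=\pm M_i$.
\end{proof}

Write $\na,\nb,\nc,\nd$ for classes $M_i$ of types I, II, III, IV, and also for the corresponding nodes. The values of $q$ on them are $33,37,36,25$. For $i\ne j$, the definition of the form and Lemma~\ref{short} give
\[
\langle M_i,M_j\rangle\equiv(H\cdot M_i)(H\cdot M_j)\bmod22,\qquad 2|\langle M_i,M_j\rangle|\le q(M_i)+q(M_j)-45 .
\]
It follows that \emph{at most one node has type \textup{I} or \textup{IV}}, and that
\begin{equation}\label{table}
\begin{gathered}
\langle\nb,\nb'\rangle=-7,\qquad\langle\nc,\nc'\rangle=-8,\qquad\langle\nb,\nc\rangle\in\{-12,10\},\\
\langle\na,\nb\rangle=\pm11,\qquad\langle\na,\nc\rangle=0,\qquad\langle\nd,\nb\rangle=1,\qquad\langle\nd,\nc\rangle=8 .
\end{gathered}
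\end{equation}
Join $\nb$ to $\nc$ by an edge if $\langle\nb,\nc\rangle=-12$. If there is a node $\na$, give each $\nb$ the sign of $\langle\na,\nb\rangle$. The signs are defined up to a simultaneous change, since $\na$ may be replaced by $H-\na$.

The set of nodes, with its types, edges and signs, is the \emph{configuration} of $X$. It is constant in a family, and smoothing a node deletes it from the configuration. By Corollary~\ref{irred}, it determines the family if $k\le8$. A \emph{star} is a node $\nc$ together with two nodes $\nb,\nb'$ joined to it.

\section{Unstable families}\label{sec:unstable}

Let $D\subset X$ be a plane or an irreducible quadric. Then $D\cap S$ is a line or a conic, so $q(D)=45$ or $48$. At a node where $D$ is smooth, it generates the local class group. At the vertex of a cone, $D$ is Cartier: if this point is a node, the tangent cone of $D$ has bidegree $(1,1)$. So the class of $D$ is a sum of $\nu(D)$ distinct classes $\pm M_i$.

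\begin{lemma}\label{unstable}
If $\nu(D)\ge\deg D+2$, then $\beta(D)<0$.
\end{lemma}

\begin{proof}
Put $\nu=\nu(D)$ and $V(u)=\vol(H-uD)$. We must show $\int V>22$. The blowup of $X$ along $D$ is small, and the transform $\widetilde D$ is the blowup of $D$ in $\nu$ points. Since $X$ is an intersection of quadrics, $D$ is cut out on $X$ by linear forms. So $L=H-\widetilde D$ is free, and $L|_{\widetilde D}=-K_{\widetilde D}$ by adjunction. Hence $H-u\widetilde D$ is nef for $u\le1$. In this range $f=-\frac13V'$ equals $(1+2u)^2-\nu u^2$ for a plane and $2(1+u)^2-\nu u^2$ for a quadric.

By \cite{BFJ09}, $V$ is differentiable up to the pseudoeffective threshold, $f$ is the restricted volume on $\widetilde D$, and $\sqrt f$ is concave.

\textbf{Case 1: $D$ is a quadric.} Here $\int_0^1V=\frac{66+\nu}4$ and $V(1)=8+\nu\ge12$. Also $f(1)=8-\nu\le4$, and the left derivative of $f$ at $1$ is $8-2\nu\le0$. So $f\le4$ for $u\ge1$, and $V(1+t)\ge12(1-t)$. Thus $\int V\ge\frac{35}2+6>22$.

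\textbf{Case 2: $D$ is a plane.} Here $\int_0^1V=\frac{70+\nu}4$ and $L^3=9+\nu$. We have $h^0(L)=11$ and $h^0(-K_{\widetilde D})\le7$, so $h^0(H-2\widetilde D)\ge4$. Let $F$ be the free part of this system on a resolution. If it is composed with a pencil, then $L^2F\ge3$. Otherwise $LF^2\ge1$, and the Hodge index theorem gives $(L^2F)^2\ge12$. In both cases
\[
V(1+t)\ge\big((1-t)L+tF\big)^3\ge(9+\nu)(1-t)^3+9t(1-t)^2\qquad(0\le t\le1).
\]
So $\int V\ge\frac{41+\nu}2\ge22$. For $\nu=3$ the inequality is still strict: the lower bound has slope $-27$ at $t=0$, whereas $V'(1)=-18$.
\end{proof}

\begin{lemma}\label{effective}
A class with $q=45$ (resp.\ $q=48$) is represented, up to sign and modulo $H$, by an effective divisor of degree $1$ (resp.\ $2$). This divisor is unique.
\end{lemma}

\begin{proof}
We can normalize the class $D$ so that $D^2=-2$ and $H\cdot D=1$ (resp.\ $2$). Then $D|_S$ is the class of a unique line or reduced plane conic. As $S$ is an intersection of quadrics, $H-D$ is nef and big on $S$. So $H^1(S,D-jH)=0$ for $j\ge1$. Since $\cO_X(D)$ is reflexive, $H^1(X,D-jH)=0$ for $j\gg0$, and then for $j\ge1$ by descending induction. Hence $H^0(X,D)\simeq H^0(S,D)\simeq\DC$.
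\end{proof}

From now on we consider threefolds such that
\begin{equation}\label{cond}
\nu(D)\le\deg D+1\quad\text{for all planes and irreducible quadrics }D\subset X.
\end{equation}
By Lemma~\ref{unstable}, this includes all K-semistable ones. Define five configurations, with edges shown as lines:
\[
\begin{array}{l|l}
\AIV&\nd,\quad\nb\text{---}\nc\text{---}\nb,\quad\nb\text{---}\nc\text{---}\nb\\
\AI&\na,\quad\nb^+\text{---}\nc\text{---}\nb^-,\quad\nb^+\text{---}\nc\text{---}\nb^-\\
\BB&\nb\text{---}\nc,\quad\nb\text{---}\nc,\quad\nb\text{---}\nc\\
\BI&\na,\quad\nb^+\text{---}\nc,\quad\nb^-\text{---}\nc,\quad\nc\\
\CI&\na,\quad\nb^+\text{---}\nc,\quad\nb^+\text{---}\nc,\quad\nb^-
\end{array}
\]

\begin{lemma}\label{classify}
Assume \eqref{cond}.
\begin{enumerate}
\item The planes in $X$ correspond to the classes $\nc-\nd$, and the quadrics with $\nu=3$ correspond to the stars.
\item The configuration of $X$ is obtained from one of the five above by deleting nodes.
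\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{table}, the only sums of at most two classes $\pm M_i$ with $q=45$ are $\pm(\nc-\nd)$. A sum of three with $q=48$ has degree $\pm2$ modulo $22$. Up to sign it is therefore $\nd+\nc\pm\nb$ or $\nb+\nb'+\nc$. The former have $q\ge92$, and the latter has $q=48$ exactly for a star. Conversely these classes are effective by Lemma~\ref{effective}. The divisor given by a star is irreducible, since no plane contains a node $\nb$.

(2) Any two planes share the node $\nd$, so their sum has support of size at most $3$. By Lemmas~\ref{short} and \ref{effective}, a class with support of size at least $3$ thus has $q>45$, and one with support of size at least $4$ has $q>48$. This excludes the following subconfigurations, where we take the common sign to be $+$.
\[
\begin{array}{r|l|l|c}
&\text{subconfiguration}&\text{class}&q\\ \hline
1&\nb\text{ joined to two }\nc&\nb+\sum\nc&45\\
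2&\nc\text{ joined to three }\nb&\sum\nb+\nc&33\\
3&\nc\text{ joined to none of three }\nb&\sum\nb-\nc&45\\
4&\text{five }\nb&\sum\nb&45\\
5&\text{four }\nc&\sum\nc&48\\
6&\nb\text{ joined to none of three }\nc&\nb-\sum\nc&37\\
7&\text{two }\nb,\text{ two }\nc,\text{ no edges}&\sum\nb-\sum\nc&36\\
8&\nd\text{ and three }\nc&\sum\nc-\nd&37\\
9&\nd,\text{ two }\nc,\text{ and }\nb\text{ joined to neither}&\sum\nc-\nd-\nb&48\\
10&\na\text{ and three }\nb\text{ of equal sign}&\sum\nb-\na&36\\
11&\na,\text{ two }\nb\text{ of equal sign, }\nc\text{ joined to both}&\sum\nb+\nc-\na&37\\
12&\na,\text{ two }\nb\text{ of equal sign, }\nc\text{ joined to neither}&\sum\nb-\nc-\na&45
\end{array}
\]
Let $r$ be the number of nodes $\nc$, so that $r\le3$ by row 5.

Suppose that $r\le1$, or that $r=2$ and every $\nb$ lies on an edge. By rows 1--4, the nodes $\nb,\nc$ form part of two disjoint stars. By rows 10--12, the configuration is then contained in $\AIV$ or $\AI$.

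In the remaining cases there is no node $\nd$, by rows 8 and 9. Suppose that $r=2$ and some $\nb_0$ lies on no edge. It is unique by row 7, and each $\nc$ has at most one neighbour by rows 1 and 3. If $\na$ is present, these neighbours have sign opposite to that of $\nb_0$ by row 12. So the configuration is contained in $\BB$ or $\CI$.

Finally let $r=3$. By rows 1, 6 and 7, each $\nb$ has exactly one neighbour, and these are distinct. If $\na$ is present, any two $\nb$ have opposite signs by row 12. So the configuration is contained in $\BB$ or $\BI$.
\end{proof}

\section{Families $\AI$ and $\AIV$}\label{sec:A}

\subsection{Construction of members with $\Gm$-action}
The construction is a weak Fano version of that of Casagrande--Druel varieties, whose K-stability is studied in \cite{CD23}.

Let $T$ be the blowup of $\DP^2$ in the four points $[\pm1:\pm1:1]$. The pencil of conics through them has three singular members. Let $l+l'$ be one of them, and let $\Delta$ be any of the three. The bundle $\DP_T(\cO\oplus\cO(l))$ has disjoint sections $T_0$ and $T_\infty$, with normal bundles $-l$ and $l$. Blow up $\Delta\subset T_\infty$. The result has one node, over the node of $\Delta$, and we let $Y$ be a small resolution.

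On $Y$, the normal bundle of $T_\infty$ is $-l'$, and $H=-K_Y=-K_T+T_0+T_\infty$. So $H$ restricts to the nef classes $-K_T-l$ on $T_0$ and $-K_T-l'$ on $T_\infty$. It follows that $H$ is nef, with
\[
H^3=6\int_0^1(5-2t-t^2)\,dt=22 .
\]
There are seven $H$-trivial curves: the three lines meeting $l$ in $T_0$, the three lines meeting $l'$ in $T_\infty$, and the curve over the node. Let $X$ be the anticanonical model of $Y$.

\begin{claim}
$X$ is a $7$-nodal prime Fano threefold of genus $12$, and $\Aut^0(X)=\Gm$.
\end{claim}

\begin{proof}
As $Y\to X$ is small, $X$ is terminal and Gorenstein. A class trivial on the seventh curve is $F+\alpha T_0+\alpha'T_\infty$ with $F\in\Pic(T)$. It is trivial on the other six if and only if $F$ has degree $\alpha$ on the first three lines and $\alpha'$ on the last three. These lines span $\Pic(T)$. In suitable notation they are $l',e_1,e_2$ and $l,e_3,e_4$, and $l+e_1+e_2\sim l'+e_3+e_4$ forces $\alpha=\alpha'$. So $\rho(X)=1$. Since $\rho(Y)=8$, there are seven nodes by Lemma~\ref{basis}.

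The group $\Aut^0(X)$ lifts to $Y$, acts trivially on $T$, and preserves the rigid divisors $T_0$ and $T_\infty$. So it is the group $\Gm$ scaling the fibres.
\end{proof}

The group $\DZ_2\times\DZ_2$ of sign changes acts on $T$ and preserves every conic of the pencil. Its fixed points are the nodes of the three singular conics. The elementary transformation along $\Delta$ exchanges the roles of $(l,T_0)$ and $(l',T_\infty)$, so every element of this group lifts to $X$. Let $G$ be the resulting extension of $\DZ_2\times\DZ_2$ by $\Gm$. An element exchanging $l$ and $l'$ inverts $\Gm$, so the Futaki character of $X$ vanishes.

\begin{lemma}\label{A-est}
The surface $T_0$ is bounded by a pair with $\sigma=1$, for which $\frac{87}{88}$ is admissible at every point of a line.
\end{lemma}

\begin{proof}
The class $H-uT_0$ has degree $2-u$ on a fibre of $Y\to T$. Over $\Delta$ it has degree $1-u$ on the component meeting $T_0$. So $T_0$ is bounded by
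\[
P(u)=-K_T-(1-u)_+l-(u-1)_+l',\qquad N(u)=(u-1)_+\Delta ,
\]
and $\sigma=1$ by symmetry. Lemma~\ref{dP5}(1) for $P=-K_T-tl$, with $P^2=5-2t-t^2$, gives:
\[
\begin{array}{l|l|c}
\text{line }n&(a;b_1,b_2,b_3;\tau)&\frac3{22}\int_0^1I(P;n)\,dt\\ \hline
l&(1+t;\,1-t,1-t,1-t;\,2-t)&27/88\\
\text{meeting }l&(1-t;\,1,1,1+t;\,2)&41/88\\
\text{disjoint from }l&(1;\,1-t,1,1;\,2-t)&32/88
\end{array}
\]
The same holds for $l'$, and $N$ contributes $\frac{19}{88}$ if $n\subset\Delta$. So $88\,s(n)$ is at most $27+41+19=87$ for $n=l,l'$. It is at most $32+32+19$ for the components of the other singular conics, and equals $41+32$ for the four remaining lines. Lemma~\ref{dP5} concludes the proof.
\end{proof}

\begin{mainA}
The threefold $X$ is K-polystable. Its configuration is $\AIV$ if $\Delta=l+l'$, and $\AI$ otherwise.
\end{mainA}

\begin{proof}
Let $v=\ord_\Xi$ be $G$-invariant. Write $\DC(X)=\DC(T)(z)$, where $z$ is a fibre coordinate vanishing on $T_0$. By $\Gm$-invariance, $v(\sum g_jz^j)=\min(v_T(g_j)+j\xi)$ for a valuation $v_T$ of $T$ and an integer $\xi$. The valuation $v_T$ is nontrivial, because $G$ exchanges $T_0$ and $T_\infty$. Its centre is invariant, so it is a curve or the node of a singular conic. In both cases it meets a line.

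Since the Futaki character vanishes, $\beta(v)$ does not depend on $\xi$ \cite[Proposition 3.12]{Li22}. For $\xi\gg0$, the centre of $v$ is the centre of $v_T$ inside $T_0$. Theorem~\ref{AZ} and Lemma~\ref{A-est} give $\beta(v)>0$, and $X$ is K-polystable by Theorem~\ref{zhuang}.

By Lemma~\ref{classify}, the configuration is $\AIV$ if $X$ contains a plane, and $\AI$ if not. Planes are rigid, hence $\Gm$-invariant. The invariant surfaces are the quadrics $T_0$ and $T_\infty$, the preimages of curves $C\not\subset\Delta$, of degree $(-4K_T-\Delta)\cdot C\ge3$, and two surfaces over each line $n\subset\Delta$, of degrees $2-l\cdot n$ and $2-l'\cdot n$. So there is a plane exactly when $\Delta=l+l'$.
\end{proof}

\begin{corollary}\label{luna}
Consider a family whose configuration is contained in $\AI$ or $\AIV$. Its general member is K-stable if there is no star, K-semistable but not K-polystable if there is one, and K-polystable but not K-stable if there are two.
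\end{corollary}

\begin{proof}
By \cite{AHR20}, a neighbourhood of $X$ in the K-moduli stack has an \'etale cover $[U/\Aut(X)]$ that preserves stabilizers and closed points. Here $U$ is smooth and affine of dimension $7$, with a fixed point $0$ corresponding to $X$. Semi-invariant equations $t_i$ of the loci where the seven nodes persist are coordinates at $0$.

The two stars are the nodes on $T_0$ and the nodes on $T_\infty$. On the normal bundle $\cO(-1)^{\oplus2}$ of a contracted curve, $\Gm$ acts with weights $(0,1)$ in the first case and $(0,-1)$ in the second. The equation of the seventh node is invariant. So the $t_i$ have weight $1$ on one star, $-1$ on the other, and $0$ on the last node.

A point near $0$ with nonzero coordinates of both weights $1$ and $-1$ has a closed orbit and finite stabilizer. If only one of these weights occurs, its orbit is not closed. If neither occurs, it is fixed by $\Gm$. The corollary follows.
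\end{proof}

Any six nodes of $\AI$ or $\AIV$ include a star. Hence \emph{a K-stable $6$-nodal threefold has configuration $\BB$, $\BI$ or $\CI$.}

\section{Families $\BB$ and $\BI$}\label{sec:B}

\subsection{Construction of members with $\mathfrak S_3$-action and $\DZ_2$-action}
In $(\DP^1)^3$, with coordinates $x,y,z$, consider the curves parametrized by $t$ as follows:
\begin{align*}
\Gamma_1&=(t,t,t)\cup(t,0,0)\cup(1,t,1)\cup(\infty,\infty,t),\\
\Gamma_2&=(t,0,0)\cup(\infty,t,t)\cup(t,\infty,t)\cup(1,t,1).
\end{align*}
Both are nodal trees of tridegree $(2,2,2)$. The first is invariant under $G=\mathfrak S_3$, which permutes $x,y,z$ and acts at the same time by the M\"obius maps permuting $0,1,\infty$ in the same way. The second is invariant under the group $G=\DZ_2$ generated by $(x,y,z)\mapsto(1-y,1-x,1-z)$.

Let $\Gamma$ be either curve. Let $Y$ be obtained by blowing up its components one after another, with $(\infty,t,t)$ last for $\Gamma_2$. This is a small resolution of the blowup of $\Gamma$. Write $F_x,F_y,F_z$ for the fibre classes and $E$ for the sum of the four exceptional divisors. Then $H=-K_Y=2(F_x+F_y+F_z)-E$ and $H^3=48-24-2=22$.

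Let $R_z$ be the transform of the union of the lines in the $z$-direction meeting $\Gamma$, and define $R_x,R_y$ likewise. Up to the action of $G$, their components are
\[
\begin{array}{l|l}
\Gamma_1,\ R_z&\{x=y\},\ \{y=0\},\ \{x=1\}\\
\Gamma_2,\ R_z&\{x=\infty\},\ \{y=\infty\},\ \{y=0\},\ \{x=1\}\\
\Gamma_2,\ R_x&\{y=z\},\ \{y=\infty\},\ \{z=1\}.
\end{array}
\]
Each union has multiplicity one along every component of $\Gamma$, so $H\sim2F_z+R_z$, and similarly for $x,y$. In each direction there is a bisecant line of $\Gamma$, which is $H$-trivial on $Y$. In the three rows above it is $(1,0,t)$, $(1,0,t)$ and $(t,1,1)$.

\begin{claim}
$H$ is nef, and the anticanonical model $X$ of $Y$ is a $6$-nodal prime Fano threefold of genus $12$ with finite automorphism group.
\end{claim}

\begin{proof}
Away from finitely many points, $\Gamma$ is cut out by forms of tridegree $(2,2,2)$. For $\Gamma_1$, use the equations of $R_x,R_y,R_z$. For $\Gamma_2$, the first two components are cut out by forms of tridegree $(1,1,1)$, and so are the last two; take products. So base curves of $|H|$ are contracted in $(\DP^1)^3$, and $H$ is nef.

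If a surface $D$ is neither exceptional nor a component of some $R$, then $3H|_D$ is the sum of $2(F_x+F_y+F_z)|_D$ and an effective class, so it is big. In the order listed, the exceptional divisors have degrees $H^2D=5,3,3,3$ for $\Gamma_1$ and $3,4,4,3$ for $\Gamma_2$. The components in the three rows have degrees $4,3,3$, then $2,2,3,3$, then $5,2,3$. So $Y\to X$ is small.

The three curves over the nodes of $\Gamma$ and the three bisecants are $H$-trivial. A class trivial on the former has equal coefficients on the exceptional divisors. If it is also trivial on the latter, it is proportional to $H$. So $\rho(X)=1$, and $X$ has $\rho(Y)-1=6$ nodes.

Finally, $\Aut^0(X)$ acts on $(\DP^1)^3$ preserving each component of $\Gamma$. It lies in the diagonal $\mathrm{PGL}_2$ and fixes $0,1,\infty$, so it is trivial.
\end{proof}

Let $\Xi$ be a $G$-invariant prime divisor over $X$.

\begin{lemma}\label{B-generic}
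We have $\beta(\Xi)>0$, except possibly when $\Gamma=\Gamma_2$ and the centre of $\Xi$ on $(\DP^1)^3$ is $(\infty,\infty,\infty)$.
\end{lemma}

\begin{proof}
Let $T$ be a fibre of one of the three projections over a point other than $0,1,\infty$, or the fibre $z=\infty$. In the first case $T$ is a smooth sextic del Pezzo surface. In the second it is the blowup of $\DP^1\times\DP^1$ at $(\infty,\infty)$ and at an infinitely near point not on a ruling. It then has one $(-2)$-curve, and its negative curves lie over $\{x=\infty\}\cup\{y=\infty\}$.

The hypotheses of Lemma~\ref{sextic} hold for $T$. The bisecant misses the negative curves. The pair $(T,R|_T)$ is crepant over $\DP^1\times\DP^1$ with a nodal anticanonical curve. Each component of $R$ is covered by curves that miss the other components and have degree $1-u$ on $H-uT$ and $-1$ on $R$.

So $\beta(\Xi)>0$ unless the centre of $\Xi$ is a $G$-fixed point of $\{0,1,\infty\}^3$. For $\Gamma_1$ the only such point is $(0,1,\infty)$. For $\Gamma_2$ they are $(0,1,\infty)$, $(1,0,\infty)$ and $(\infty,\infty,\infty)$. All but the last lie in the fibre $z=\infty$ and off its negative curves, so Lemma~\ref{sextic} applies again.
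\end{proof}

\begin{lemma}\label{B-special}
We also have $\beta(\Xi)>0$ in the remaining case.
\end{lemma}

\begin{proof}
The fibre of $Y$ over $(\infty,\infty,\infty)$ is $e\cup n$, where $e$ is the $(-2)$-curve and $n$ a $(-1)$-curve of the fibre $T=\{z=\infty\}$.

\textbf{Case 1: the centre of $\Xi$ meets $e$.} The transform $Q$ of $\{x=\infty\}$ is the blowup of $\DP^1\times\DP^1$ at $(0,0)$ and $(\infty,\infty)$, and $e$ lies over the second point. Let $e_1,e_2$ be the rulings through $(0,0)$. Then $(H-uQ)|_Q=(2+u)h-ue-e_1-e_2$.

Take a member of $|m(H-uQ)|$ with $u\ge1$. Intersecting with lines in the $x$-direction shows that $u\le2$, and that it contains $\{y=\infty\}$ and $\{z=1\}$ with multiplicity at least $m(u-1)$. The same bound holds for the exceptional divisor over $(\infty,t,t)$, since that curve lies in $\{x=\infty\}$. So Lemma~\ref{quadric} applies, with $W$ the transform of $\{y=\infty\}+\{z=1\}+\{y=z\}$.

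\textbf{Case 2: the centre is a point $p\in n\setminus e$.} We use the bound \eqref{fibre} for $T$. The divisor $N(u)$ misses $p$. The surface $T$ is the blowup of $\DP^2$ in three points of a line, $e$ is the transform of that line, and $n$ is an exceptional curve. Let $n'$ be the transform of the line joining $b$ to the image of $n$. For $u\le1$, the class $P(u)-tn$ is pseudoeffective for $t\le2$, with
\[
N_t=\tfrac t2e+(t+u-2)_+n',\qquad P_t^2=6-u^2-2t-\tfrac12t^2+(t+u-2)_+^2 .
\]
Hence $I(P(u);n)=\frac{20}3-2u^2+\frac13u^3$ and $I(P(u);n,p)\le\int_0^2(1+\frac t2)^2dt=\frac{14}3$. By \eqref{AZ2}, the larger of $\frac3{22}\big(\frac{73}{12}+\frac54\big)=1$ and $\frac3{22}\cdot\frac54\cdot\frac{14}3=\frac{35}{44}$ is admissible at $p$. As $\sigma<1$ and $\ord_\Xi T>0$, Theorem~\ref{AZ} gives $\beta(\Xi)>0$.
\end{proof}

\begin{mainB}
The threefold $X$ is K-stable. Its configuration is $\BB$ for $\Gamma_1$ and $\BI$ for $\Gamma_2$.
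\end{mainB}

\begin{proof}
By Lemmas~\ref{B-generic} and \ref{B-special}, $X$ is K-polystable, and its automorphism group is finite. The classes $F_x,F_y,F_z$ have $q=36$, so there are three nodes of type III and the configuration is $\BB$ or $\BI$. For $\Gamma_1$ the group $G$ permutes them transitively, which excludes $\BI$. For $\Gamma_2$, subtracting the exceptional divisors over the first two components from $F_x+F_y+F_z$ gives a class with $q=33$, which excludes $\BB$.
\end{proof}

\section{Family $\CI$}\label{sec:C}

\subsection{Construction of a member with $\DZ_2$-action}
Let $p_1,\dots,p_4$ be the coordinate points of $\DP^3$, and $p_0=[1:1:1:1]$. Write $L_{ij}$ and $\Pi_{ijk}$ for the lines and planes they span, and for their transforms. Let $Y$ be obtained by blowing up $p_0$, then $L_{01}$ and $L_{04}$, then $L_{12}$ and $L_{34}$, and finally $L_{23}$. Let $E_0,E_{ij}$ be the exceptional divisors and $M$ the class of a plane. Then $H=-K_Y=4M-2E_0-\sum E_{ij}$ and $H^3=56-32-2=22$. Reversing the order of the coordinates gives an involution $\iota$ of $Y$.

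\begin{claim}
$H$ is nef, and the anticanonical model $X$ of $Y$ is a $6$-nodal prime Fano threefold of genus $12$ with finite automorphism group.
\end{claim}

\begin{proof}
The curves $L_{01}\cup L_{12}\cup L_{23}$ and $L_{34}\cup L_{04}$ are cut out by quadrics. Products of these show that $|H|$ is free away from the fibre over $p_3$, so $H$ is nef. We have $H\sim M+(M-E_{23})+\Pi_{012}+\Pi_{034}$, so a contracted surface would be exceptional or one of these two planes. But $E_0,\Pi_{012},\Pi_{034}$ have degree $2$, and each $E_{ij}$ has degree $3$ or $4$. So $Y\to X$ is small.

The following six curves are $H$-trivial and numerically independent: one over each of $p_1,\dots,p_4$, the curve $E_0\cap\Pi_{014}$, and the transform $\gamma$ of the line $\Pi_{012}\cap\Pi_{034}$. Since $\rho(Y)=7$, we get $\rho(X)=1$ and six nodes. The group $\Aut^0(X)$ acts on $\DP^3$ fixing all $p_i$, so it is trivial.
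\end{proof}

Let $\Xi$ be an $\iota$-invariant prime divisor over $X$, with centre $Z$ on $Y$.

\begin{lemma}\label{C-generic}
If $Z\not\subset\Pi_{014}$, then $\beta(\Xi)>0$.
\end{lemma}

\begin{proof}
The pencil $|M-E_0-E_{01}|$ is free, and the $H$-trivial curve over $p_1$ is a section. There are three special fibres: $\Pi_{012}+E_{12}$, $\Pi_{014}+E_{04}$ and $\Pi_{013}$. Any other fibre $T$ is a plane blown up at $p_0$ and at its points on $L_{23}$ and $L_{34}$. These three points and $b=p_1$ are in general position. For $T=\Pi_{013}$, two of the points are infinitely near and there is one $(-2)$-curve.

For all these irreducible fibres, Lemma~\ref{sextic} applies with $R=\Pi_{123}+\Pi_{034}+E_0+E_{01}$. Indeed, $(T,R|_T)$ is crepant over a plane with a triangle. A member of $|m(H-uT)|$ comes from a surface of degree $(4-u)m$ with multiplicity at least $m$ along $L_{12},L_{23},L_{34},L_{04}$. For $u\ge1$ it therefore contains $m(u-1)(E_0+E_{01})$. The planes $\Pi_{123}$ and $\Pi_{034}$ each contain two of these four lines and are covered by trisecants. So either plane occurs with a multiplicity $jm$ such that $4-u-j\ge2(1-j)+1$, that is, $j\ge u-1$.

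We may thus assume that $Z$ lies in a special fibre, hence also in its image under $\iota$. For $\Pi_{014}+E_{04}$ this forces $Z\subset\Pi_{014}$. For $\Pi_{012}+E_{12}$, the intersection with the image is the union of $\gamma$ and two disjoint curves exchanged by $\iota$, so $Z\subset\gamma$. For $\Pi_{013}$, the centre lies in the line $\gamma'=\Pi_{013}\cap\Pi_{024}$, and contains one of its two fixed points. One of these is $[1:-1:1:-1]$, which lies on no negative curve of $\Pi_{013}$ and is covered by Lemma~\ref{sextic}. The other is $\gamma'\cap E_0$.

It remains to treat $Z\subset\gamma$ and $Z=\gamma'\cap E_0$. Let $o_i\in\DP^2$ be the direction of $L_{0i}$ at $p_0$. Flop $\gamma$. The transform $Q$ of $E_0$ is then the blowup of $\DP^2$ at $o_1$, $o_4$ and $o_1o_2\cap o_3o_4$, and the flopped curve $e$ lies over the last point. Intersecting with lines through $p_0$ shows that a member of $|m(H-uQ)|$ has $u\le2$ and contains $m(u-1)_+(\Pi_{012}+\Pi_{023}+\Pi_{034})$. So $Q$ is bounded as in Lemma~\ref{quadric}, with $W$ the transform of $o_1o_2+o_2o_3+o_3o_4$. The centre of $\Xi$ now lies in $e$, or is the point $o_1o_3\cap o_2o_4\notin W$. Lemma~\ref{quadric} gives $\beta(\Xi)>0$.
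\end{proof}

\begin{lemma}\label{C-special}
If $Z\subset\Pi_{014}$, then $\beta(\Xi)>0$.
\end{lemma}

\begin{proof}
Flop the curves over $p_1$ and $p_4$. The transform $T$ of $\Pi_{014}$ is the blowup of a plane at $p_0,p_1,p_4$ and $p_5=[0:1:1:0]\in L_{23}$. It is a smooth quintic del Pezzo surface containing the centre of $\Xi$. The fixed points of $\iota$ on the plane lie on the lines $p_0p_5$ and $p_1p_4$. So the centre meets a line of $T$.

A member of $|m(H-uT)|$ contains $m(u-1)_+(E_{01}+E_{04})$. Intersecting with lines that meet $L_{12}$ and $L_{34}$ gives $u\le2$. Hence $T$ is bounded by $N(u)=(u-1)_+(l_{01}+l_{04})$ and
\[
P(u)=\begin{cases}(2+u)h-u(e_0+e_1+e_4)-e_5&\text{for }u\le1,\\ -K_T-t(h-e_0)&\text{for }u=1+t\ge1.\end{cases}
\]
Here $P(u)^2$ is $3+4u-2u^2$ and $5-4t$ respectively, so $\sigma=\frac{39}{44}$. With $i,j\in\{0,1,4\}$, Lemma~\ref{dP5}(1) gives:
\[
\begin{array}{l|l|l|c}
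\text{range}&\text{line }n&(a;b_1,b_2,b_3;\tau)&\frac3{22}\int I(P(u);n)\,du\\ \hline
u\le1&e_i&(u;\,1,2-u,2-u;\,2)&54/88\\
&l_{i5}&(1;\,u,1,2-u;\,2)&44/88\\
&e_5&(1;\,1,1,1;\,1+u)&40/88\\
&l_{ij}&(2-u;\,u,u,1;\,1+u)&35/88\\ \hline
u\ge1&n\cdot(h-e_0)=1&(1-t;\,1,1,1;\,2-t)&29/88\\
&n\cdot(h-e_0)=0&(1;\,1,1-t,1-t;\,2-t)&24/88
\end{array}
\]
The divisor $N$ contributes $\frac{14}{88}$ for $l_{01}$ and $l_{04}$. So $s(n)\le\frac{83}{88}$ for every line $n$, and we conclude by Lemma~\ref{dP5} and Theorem~\ref{AZ}.
\end{proof}

\begin{mainC}
The threefold $X$ is K-stable, and its configuration is $\CI$.
\end{mainC}

\begin{proof}
By Lemmas~\ref{C-generic} and \ref{C-special}, $X$ is K-polystable, and its automorphism group is finite. We have $q(M)=33$. The classes $M-E_0$ and $2M-E_0-E_{01}-E_{12}-E_{23}$, and the image of the latter under $\iota$, have $q=37$. So there is a node of type I and there are three of type II, which excludes $\BB$ and $\BI$.
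\end{proof}

This completes the proof of Theorem~\ref{five}.

\section{All families}

\begin{proof}[Proof of Theorem~\ref{main}]
If \eqref{cond} fails for the general member, it is K-unstable by Lemma~\ref{unstable}, and so is every member by openness. Assume \eqref{cond}. By Lemma~\ref{classify}, the configuration is contained in one of the five maximal ones, and its stars correspond to the quadrics with $\nu=3$. By Corollary~\ref{irred}, the family contains partial smoothings of the corresponding threefold of Theorem~\ref{five}.

If the configuration lies in $\AI$ or $\AIV$, apply Corollary~\ref{luna}. Otherwise it lies in $\BB$, $\BI$ or $\CI$. It then has no star, and the general member is K-stable by openness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
The families with K-semistable members correspond bijectively to the subconfigurations of the five maximal ones. We count these up to isomorphism, recording a configuration with $k$ nodes as $t^k$. For those contained in $\AI$ or $\AIV$ we find:
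\[
\begin{array}{l|l|l|l}
&\text{no star}&\text{one star}&\text{two}\\ \hline
\text{no }\na\text{ or }\nd&1+2t+4t^2+4t^3+3t^4&t^3+2t^4+2t^5&t^6\\
\text{with }\nd&t+2t^2+4t^3+4t^4+3t^5&t^4+2t^5+2t^6&t^7\\
\text{with }\na&t+2t^2+5t^3+5t^4+4t^5&t^4+2t^5+2t^6&t^7
\end{array}
\]
The others have three nodes $\nc$, or two nodes $\nc$ and a node $\nb$ on no edge. In each case they are determined by the number of edges and the presence of $\na$. They contribute $2t^3+2t^4+2t^5+t^6$ without $\na$, and $2t^4+2t^5+2t^6$ with $\na$. Adding up gives the table.

A $k$-nodal family is a stack of dimension $6-k$, which gives the codimension statement. For the same reason, each of the five threefolds constructed above is a dense point of its family. It is also a closed point of the K-moduli stack, so it is the only K-semistable member of that family.
\end{proof}

\begin{remark}\label{special}
The criteria of Theorem~\ref{main} hold for every two-nodal threefold, yet a special one can be K-unstable. Let $C\subset\DP^2$ be a smooth conic with parameter $[s_0:s_1]$. In $D=\DP^1\times C$, take the curve $\Gamma$ defined by $g=s_0(x_0s_1^4-x_1s_0^4)$. Blow up $\Gamma\subset\DP^1\times\DP^2$, which creates one node. The transform $\widetilde D$ has normal bundle $\cO(-1,-1)$. The class $-K+\widetilde D=\cO(2,1)+2\widetilde D$ contracts $\widetilde D$ to a second node and contracts nothing else. The result is a two-nodal prime Fano threefold $X$ of genus $12$.

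The group $\Gm\subset\mathrm{SL}_2\times\mathrm{SL}_2$, with weights $(4,-4,1,-1)$ on $(x_0,x_1,s_0,s_1)$, acts on $X$, and $g$ has weight $1$. Sections of $-mK_X$ are forms of bidegree $(2m,5m)$ with multiplicity at least $2m$ along $\Gamma$. Filter them by their order $j$ along $D$. The graded pieces embed in $g^{2m-j}H^0(\cO_D(j,j))$ for $j\le2m$, and in $H^0(\cO_D(2m,10m-4j))$ for $j\ge2m$. These spaces have total dimension $\frac{22}6m^3+O(m^2)$, so the embeddings are asymptotically onto. The total weight is therefore $\sum_{j\le2m}(2m-j)j^2+O(m^3)=\frac43m^4+O(m^3)$. So the Futaki character of $X$ is nonzero, and $X$ is K-unstable.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AZ22} H. Abban, Z. Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022).
\bibitem{AHR20} J. Alper, J. Hall, D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020).
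\bibitem{Fano21} C. Araujo et al., \emph{The Calabi problem for Fano threefolds}, LMS Lecture Note Series \textbf{485}, Cambridge University Press, 2023.
\bibitem{BKM25} A. Bayer, A. Kuznetsov, E. Macr\`i, \emph{Mukai models of Fano varieties}, preprint, 2025.
\bibitem{Bea04} A. Beauville, \emph{Fano threefolds and K3 surfaces}, The Fano Conference, Turin, 2004.
\bibitem{BJ20} H. Blum, M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).
\bibitem{BFJ09} S. Boucksom, C. Favre, M. Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. \textbf{18} (2009).
\bibitem{CD23} I. Cheltsov, T. Duarte Guerreiro, K. Fujita, I. Krylov, J. Martinez-Garcia, \emph{K-stability of Casagrande--Druel varieties}, arXiv:2309.12522.
\bibitem{DK25} E. Denisova, A.-S. Kaloghiros, \emph{On K-stability of one-nodal prime Fano threefolds of genus $12$}, arXiv:2506.17649.
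\bibitem{Dol96} I. Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. \textbf{81} (1996).
\bibitem{Gre84} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, with an appendix by M. Green and R. Lazarsfeld, J. Differential Geom. \textbf{19} (1984).
\bibitem{JR11} P. Jahnke, I. Radloff, \emph{Terminal Fano threefolds and their smoothings}, Math. Z. \textbf{269} (2011).
\bibitem{KLPZ26} A.-S. Kaloghiros, Y. Liu, A. Petracci, J. Zhao, \emph{The boundary of K-moduli of prime Fano threefolds of genus twelve}, arXiv:2603.29827.
\bibitem{KP23} A. Kuznetsov, Yu. Prokhorov, \emph{One-nodal Fano threefolds with Picard number one}, arXiv:2312.13782.
\bibitem{Li22} C. Li, \emph{$G$-uniform stability and K\"ahler--Einstein metrics on Fano varieties}, Invent. Math. \textbf{227} (2022).
\bibitem{Nam97} Y. Namikawa, \emph{Smoothing Fano $3$-folds}, J. Algebraic Geom. \textbf{6} (1997).
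\bibitem{Nik79} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980).
\bibitem{Pro16} Yu. Prokhorov, \emph{Singular Fano threefolds of genus $12$}, Sb. Math. \textbf{207} (2016).
\bibitem{Pro19} Yu. Prokhorov, \emph{Rationality of Fano threefolds with terminal Gorenstein singularities, I}, Proc. Steklov Inst. Math. \textbf{307} (2019).
\bibitem{RS09} G. V. Ravindra, V. Srinivas, \emph{The Noether--Lefschetz theorem for the divisor class group}, J. Algebra \textbf{322} (2009).
\bibitem{Voi02} C. Voisin, \emph{Green's generic syzygy conjecture for curves of even genus lying on a K3 surface}, J. Eur. Math. Soc. \textbf{4} (2002).
\bibitem{Xu25} C. Xu, \emph{K-stability of Fano varieties}, Cambridge University Press, 2025.
\bibitem{Zhu21} Z. Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. \textbf{226} (2021).
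\end{thebibliography}

\end{document}
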